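\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\Ent}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$}
\begin{document}

\title{Long-range order in a semiclassical spin ice beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the spin-$S$ quantum Heisenberg ferromagnet on the pyrochlore lattice with exchange $J$ and local $\langle111\rangle$ easy-axis anisotropy $D$. Chou and Kao found sixfold $q=0$ order by simulating a second-order effective Ising model, derived for $S>1$ and $D\gg J$. We prove that the full quantum Hamiltonian has this order, and we go beyond each restriction. For every $S\ge1$, including $S=1$, it orders at large $D/J$ for all $T\le cJ^2/D$. For every $D/J>0$, it orders at large but finite $S$ for all $T\le cJS^2$. Both temperature ranges are optimal for nearly saturated order, up to the constant. The proof is a quantum Peierls argument based on strong subadditivity of entropy. It needs no reflection positivity, no cluster expansion, and no on-site unitary symmetry relating the phases.
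\end{abstract}
\maketitle

\textit{Introduction.}---
When ferromagnetically coupled moments on the pyrochlore lattice are locked to their local $\langle111\rangle$ axes, all two-in--two-out configurations have the same energy \cite{Harris}. A finite anisotropy lets the moments tilt and tunnel, and one may ask which state survives. Champion \textit{et al.}\ found a canted $q=0$ ferromagnet in simulations of classical spins \cite{Champion}. For quantum spins with $S>1$ and $D\gg J$, Chou and Kao derived an Ising model with further-neighbor couplings of order $J^2/D$, and their simulations show a first-order transition into six $q=0$ states \cite{CK}. Splayed ferromagnets also occur in the mean-field theory of a related $S=1$ model \cite{LiChen}. These results rest on a classical, truncated or mean-field description.

We know of no rigorous result for the quantum model. Quantum Pirogov--Sinai theory treats small perturbations of discrete classical systems \cite{QPS}, including perturbations that lift an infinite degeneracy \cite{DFFR}. It might be adapted to $D\gg J$, but there is no such expansion point at general $D/J$. The large-spin theory of Biskup, Chayes and Starr \cite{BCS} needs $T\gg JS^{3/2}$ and reflection positivity, which fails for quantum ferromagnets \cite{Speer}. Order has been proved for the uniaxial XXZ ferromagnet \cite{Kennedy}, and a recent preprint treats the isotropic ferromagnet \cite{OpenAI}. Neither model has competing easy axes. The quantum Peierls argument of Yin and Lucas \cite{YL} applies a symmetry to the interior of a contour. Our six phases are related by lattice rotations and time reversal, which cannot be used in this way.

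In this paper we prove sixfold order in the untruncated model, for every $S\ge1$ at strong anisotropy and for every anisotropy at large $S$. We deform the Hamiltonian and stop at the first point where a Peierls bound becomes an equality. Ordered states still exist at that point. They serve to compare the free energies on the different sides of a contour, and the comparison shows that equality is impossible.

\textit{Model and main result.}---
For $J,D>0$ let
\begin{equation}
\mathcal H=-J\sum_{\langle ij\rangle}\bS_i\cdot\bS_j-D\sum_i(\bS_i\cdot\be_i)^2 .
\label{H}
\end{equation}
Our $J$ is $|J|$ of Ref.~\cite{CK}. On the four sublattices, $\sqrt3\,\be_a=(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Let $m$ run over the six unit vectors along the cubic axes, and define
\begin{equation}
\bn_a^m=\frac{m+\xi(m\cdot\be_a)\be_a}{\sqrt{1+(2\xi+\xi^2)/3}},
\qquad 4J\xi\,(1+\xi/3)=D(1+\xi),\quad \xi>0 .
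\label{splay}
\end{equation}
By an equilibrium state we mean a translation-invariant infinite-volume state that minimizes the free energy density. Such states satisfy the KMS condition \cite{BR}.

\medskip\noindent\textbf{Theorem.} \textit{Fix $0<\alpha<1/2$. There are positive constants such that the conclusions below hold in both of the following regimes.}

(a) \textit{$S\ge1$ is arbitrary, $J/D\le\eta_0(S,\alpha)$ and $0<T\le c(S,\alpha)J^2/D$.}

(b) \textit{$D/J>0$ is arbitrary, $S\ge S_0(D/J,\alpha)$ and $0<T\le c(D/J,\alpha)JS^2$.}

\noindent\textit{The Hamiltonian \eqref{H} has six distinct equilibrium states $\langle\cdot\rangle_m$, with nonzero magnetization along $m$ and}
\begin{equation}
\big|\langle\bS_i\rangle_m/S-\bn_i^m\big|\le\alpha\quad\text{for all }i .
\label{order}
\end{equation}
\textit{On every sufficiently large torus, the Gibbs state has $\langle\bS_i\cdot\bS_j\rangle\ge(1-\alpha)S^2$ for all $i\ne j$ on the same sublattice.}
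\medskip

We call the up tetrahedra \emph{cells}. In primitive coordinates they form the torus $(\mathbb Z/L\mathbb Z)^3$, with $N=L^3$ and unit vectors $u_1,u_2,u_3$. The down tetrahedron of $x$ has one spin in each of the cells $x,x-u_1,x-u_2,x-u_3$. Distance, adjacency and connectedness refer to the maximum norm, and $B_r(x)$ is the ball of radius $r$. The symmetries we use are translations, time reversal and the threefold rotation permuting the $u_k$. They act transitively on the six $m$. The size $L$ is always chosen last, and $o_L$ denotes a quantity that vanishes as $L\to\infty$.

\textit{Classical ground states.}---
For unit vectors, \eqref{H} is a constant plus a sum over all tetrahedra of $-\frac12\bn\cdot\mathsf Q\bn$, where $\bn\in(\mathbb S^2)^4\subset\mathbb R^{12}$ and
\[
\bn\cdot\mathsf Q\bn=J\Big|\sum_a\bn_a\Big|^2+D\sum_a(\bn_a\cdot\be_a)^2 .
\]
The following lemma justifies the ansatz of Ref.~\cite{Champion} for all $D/J$.

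\medskip\noindent\textbf{Lemma 1.} \textit{The minima of the tetrahedron energy are the six $\bn^m$. They are nondegenerate, and any one spin $\bn^m_a$ determines $m$.}

\noindent\textit{Proof.} We have $(\mathsf Q\bn)_a=J\sum_b\bn_b+D(\bn_a\cdot\be_a)\be_a$. An eigenvector with eigenvalue $\Lambda>D$ therefore has the form $\bn_a=\bv+\xi'(\bv\cdot\be_a)\be_a$, with $\bv\neq0$ and $\xi'=D/(\Lambda-D)$. Since $\sum_a(\bv\cdot\be_a)\be_a=\frac43\bv$, the remaining condition is $\Lambda=4J(1+\xi'/3)$, that is, $\xi'=\xi$. These vectors thus form the top eigenspace.

Their lengths are $|\bn_a|^2=|\bv|^2+(2\xi+\xi^2)(\bv\cdot\be_a)^2$. The four lengths agree exactly when $\bv$ lies on a cubic axis, which identifies the minima. A null direction of the Hessian would be a top eigenvector, with parameter $\bv'$, that is tangent to the spheres:
\[
\bv\cdot\bv'+(2\xi+\xi^2)(\bv\cdot\be_a)(\bv'\cdot\be_a)=0\quad\text{for all }a .
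\]
Summing over $a$ gives $\bv\cdot\bv'=0$. Then every $\bv'\cdot\be_a$ vanishes, so $\bv'=0$. Finally, the map $\bv\mapsto\bn_a$ is injective. \done
\medskip

\textit{Effective Hamiltonian.}---
In regime (a), $K$ denotes constants that depend only on $S$. Put
\[
\eta=\frac JD,\qquad \eps=\frac{16S^3J^2}{3(2S-1)D},\qquad H_D=D\sum_i\big[S^2-(\bS_i\cdot\be_i)^2\big].
\]
We work in the eigenbasis of the $\bS_i\cdot\be_i$. A spin is \emph{excited} unless its eigenvalue is $s_iS$ with $s_i=\pm1$. An \emph{ice} tetrahedron has no excited spin and $\sum s_i=0$. It then has $\sum s_i\be_i=4m/\sqrt3$ for some $m$.

Let $N_e$ count excited spins, $N_c$ the non-ice tetrahedra without excited spins, and $N_w$ the spins shared by two ice tetrahedra with different $m$. A cell is a \emph{defect} if it or its down tetrahedron is not ice. Let $Q_x$ project on the configurations with a defect in $B_2(x)$. We use a finite-depth version of the unitary conjugation of Ref.~\cite{DFFR} and keep the remainder.

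\medskip\noindent\textbf{Lemma 2.} \textit{For $S\ge1$ and small $\eta$ there is a symmetric unitary $U$, made of two layers of gates within $K\eta$ of the identity, such that}
\[
U\mathcal HU^\dagger=\mathrm{const}+H^0+V,\qquad V=\sum_x(v_x^1+v_x^2+v_x^3).
\]
\textit{Here $H^0-H_D$ is a sum of diagonal terms on the balls $B_1(x)$, with norms at most $KJ$, that vanish on the six uniform ice states. Moreover,}
\begin{equation}
KH^0\ge DN_e+JN_c+\eps N_w,\qquad H^0=(1+O(\eta))\,\eps N_w\ \text{ on ice states}.
\label{gap}
\end{equation}
\textit{The $v_x^{1,2,3}$ are off-diagonal, act on $B_1(x)$, and have norms at most $KJ$, $K\eps$ and $K\eta\eps$. The term $v_x^1$ connects only configurations that both have an excited spin in $B_1(x)$, and $(1-Q_x)v_x^2(1-Q_x)=0$.}

\noindent\textit{Proof.} Write the exchange as $I=I^0+I^1$, where $I^0=\sum_EP_EIP_E$ and the $P_E$ are the spectral projectors of $H_D$. The operator $X=\sum_{E\ne E'}P_EIP_{E'}/(E-E')$ is a sum of anti-Hermitian bond terms of norm $O(\eta)$, and $[X,H_D]=-I^1$. Split $X=X_\uparrow+X_\downarrow$ between up and down tetrahedra, and set $U=e^{X_\uparrow}e^{X_\downarrow}$. Conjugation keeps each term belonging to the two tetrahedra of $x$ inside $B_1(x)$. Expanding term by term gives, up to a constant,
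\[
U\mathcal HU^\dagger=H_D+I^0+\Big([X,I^0]+\tfrac12[X,I^1]+\tfrac12[[X_\uparrow,X_\downarrow],H_D]\Big)+\sum_xR_x,\qquad \|R_x\|\le K\eta\eps .
\]
Let $H^0$ be the diagonal part, shifted to vanish on the uniform states. Let $v^1,v^2,v^3$ be the off-diagonal parts of $I^0$, of the bracket, and of $R$.

Since $2S\ge2$, a bond term of $I^0$ is diagonal on two unexcited spins. This proves the claim about $v^1$. Each term in the bracket acts on at most three spins. A nontrivial change that leaves all affected tetrahedra ice flips a closed loop, hence at least six spins. This proves the claim about $v^2$.

On a tetrahedron without excited spins, $I^0$ equals $\frac16JS^2(\sum s_i)^2$ plus a constant. The diagonal of the bracket comes from $\frac12[X,I^1]$ alone and is the usual second-order energy. Away from excited spins it is
\begin{equation}
-\frac{J^2S^3}{2(2S-1)D}\sum_i\Big|\be_i\times\sum_{j\sim i}s_j\be_j\Big|^2
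-\frac{J^2S^2}{8(2S-1)D}\sum_{\langle ij\rangle}\Big(1+\frac{s_is_j}3\Big)^2 .
\label{second}
\end{equation}
The second sum takes the same value on every ice tetrahedron. If $i$ joins ice tetrahedra $m$ and $m'$, then $m\cdot\be_i=m'\cdot\be_i=s_i/\sqrt3$. The square in the first sum is then $\frac{16}3(|m+m'|^2-\frac43)$, where $|m+m'|^2$ is $4$ for $m=m'$ and $2$ otherwise. Unequal neighbors therefore cost $\eps$.

An excited spin costs at least $D$, and a tetrahedron counted by $N_c$ costs at least $\frac23JS^2$. All other contributions are bounded by $K(JN_e+\eps N_c+\eta\eps N_w)$. This gives \eqref{gap}. \done
\medskip

With each pair counted once, \eqref{second} contains the couplings $J_2=\eps/12$ and $J_3=-2J_2$. These are twice the values printed in Ref.~\cite{CK}, with the same ratio. The large-$S$ limit of \eqref{second} agrees with the ground-state energy in Ref.~\cite{Champion}.

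\textit{Contour bounds.}---
This section applies to both regimes. In each we will specify the following data, all compatible with the symmetries.
\begin{itemize}
\item A measurement $\{E_y^\sigma\}$ on each cell $y$, with $E_y^\sigma\ge0$ and $\sum_\sigma E_y^\sigma=1$. Its finitely many outcomes include the six labels $m$.
\item Six cell states $\pi_m$. We put $\ell=4\ln(2S+1)-\Ent(\pi_m)$, where $\Ent$ is the von Neumann entropy.
\item A path of Hamiltonians $H^0+tV$ at temperatures $tT$, for $0<t\le1$, with $H^0\ge0$ and $\ker H^0\neq0$. It ends at the system of interest.
\end{itemize}
We write $H$ and $T$ for any point on the path. All estimates will be uniform in $t$. After a shift, $H=\sum_xh_x$, where the $h_x$ are translates acting on $B_1(x)$ with zero mean in each $\pi_m^{\otimes N}$. The Gibbs state $\omega$ minimizes
\[
F(\rho)=\rho(H)-T[\Ent(\rho)-N\Ent(\pi_m)] ,
\]
so $F_*:=F(\omega)\le0$. We first need a form of the energy--entropy inequality for Gibbs states \cite{BR}.

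\medskip\noindent\textbf{Lemma 3.} \textit{If $0\le f\le1$ and $p=\omega(f^2)>0$, then}
\[
F(f\omega f/p)\le F_*-T\ln p+\omega(f[H,f])/p .
\]
\textit{Proof.} The state $\tilde\omega=\omega^{1/2}f^2\omega^{1/2}/p$ satisfies $\tilde\omega\le\omega/p$. Its entropy relative to $\omega$ is thus at most $-\ln p$, so $F(\tilde\omega)\le F_*-T\ln p$. It has the same spectrum as $f\omega f/p$, and its energy is $\omega(f^2H)/p$. \done
\medskip

Let $P(\sigma)=\omega(\bigotimes_yE_y^{\sigma_y})$. We define contours as in Pirogov--Sinai theory \cite{FV}. Fix $w\ge2$. A cell $x$ is \emph{$m$-correct} if $\sigma\equiv m$ on $B_w(x)$. \emph{Contours} are the connected components of the set of incorrect cells.

A \emph{pattern} $\phi$ is a union $\Gamma$ of contours of some configuration, together with its outcomes on $A=\{y:\dist(y,\Gamma)\le w+1\}$. Any $\sigma$ equal to $\phi$ on $A$ has these contours, and $P(\phi)$ denotes the probability of this event. In regime (a), let $\nu(\phi)$ be the largest number of defects in $\Gamma$ with mutual distances greater than $4$. In regime (b), set $\nu=0$ and $z=1$. Our goal is
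\begin{equation}
P(\phi)\le e^{-\kappa|\Gamma|}z^{\nu(\phi)}\quad\text{for all patterns }\phi ,
\label{B}
\end{equation}
with $0<z\le1$. A pattern is \emph{saturated} if equality holds. The empty pattern is always saturated.

There are at most $a^k$ ways to choose a connected set of $k$ cells through a given cell, together with the outcomes within distance $w+1$ of it. Here $a$ depends only on $w$ and the number of outcomes. We take $\kappa$ so large that $\lambda:=125\,ae^{-\kappa}\le10^{-3}$.

\medskip\noindent\textbf{Lemma 4.} \textit{Assume \eqref{B}. In} (ii) \textit{and} (iii)\textit{, let $\phi$ be nonempty and saturated.}

(i) \textit{Any two cells show the same label $m$, except with probability at most $4\lambda z+4\lambda^{L/4}$.}

(ii) \textit{$\phi$ extends to a configuration $\hat\phi$ whose incorrect set is exactly $\Gamma$.}

(iii) \textit{Let $\mathcal U_x$ be the event that $\sigma=\phi$ on $A\setminus B_1(x)$, and let $K_0=2(ae^\kappa)^{(2w+3)^3}$. Then $P(\mathcal U_x)\le K_0P(\phi)/z$. If $\phi$ has no defect in $B_6(x)$, then $P(\mathcal U_x)\le K_0P(\phi)$ and}
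\[
P\big(\mathcal U_x\text{ and a defect in }B_2(x)\big)\le K_0zP(\phi).
\]

\noindent\textit{Proof.} We use a standard fact \cite{FV,Timar}: if $\gamma\subset\mathbb Z^3$ is finite and connected, then the cells adjacent to $\gamma$ in any one component of its complement form a connected set. For a contour, these cells are correct and so share a label. This applies to \emph{small} contours, those with $|\gamma|<L/4$, since they lift to $\mathbb Z^3$.

\emph{Extension.} Suppose that, in each component of $\Gamma^c$, the cells adjacent to $\Gamma$ share a label. Give the whole component this label. This agrees with $\phi$ on $A\setminus\Gamma$, because each cell there is within distance $w$ of a cell of its component adjacent to $\Gamma$. Every $y\notin\Gamma$ is now correct. Indeed, a shortest path from $y$ to $y'\in B_w(y)$ either stays in the component of $y$, or first meets $\Gamma$ from a correct cell of that component within distance $w$ of $y'$.

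\emph{Small contours contain defects in regime (a).} Extend a small contour to $\mathbb Z^3$ in this way. If it had no defect, we would obtain an ice state that differs from a uniform state $m$ on a finite nonempty set. Take a changed spin that is highest in the direction $m$. In the tetrahedron above it, the two upper spins are unchanged and point out. Both lower spins must then point in, as they do in state $m$. This is a contradiction.

\emph{Parts} (i) \emph{and} (ii). Call $\gamma$ \emph{near} $y$ if $\dist(y,\gamma)\le2|\gamma|$. A contour that is not near $y$ is small and has $y$ in its exterior. At most $(4k+1)^3a^k\le(125a)^k$ one-contour patterns of size $k$ are near $y$.

Suppose that a path from $y$ to $y'$ meets no contour near $y$ or $y'$. For a contour that it does meet, replace the stretch between the first and last visit by a detour along the outer boundary. Repeating this gives a path of correct cells, so $y$ and $y'$ have the same label. Summing \eqref{B} over the contours near $y$ or $y'$ proves (i).

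Now condition on $\phi$. By saturation and \eqref{B}, a further contour $\gamma$ with given outcomes has conditional probability at most $e^{-\kappa|\gamma|}$. Let $y,y'$ be adjacent to $\Gamma$ and lie in one component of $\Gamma^c$. With probability at least $1-4\lambda>0$, no further contour is near either of them, and then their labels agree. These labels are fixed by $\phi$. The extension above therefore applies, which proves (ii).

\emph{Part} (iii). Put $B=B_{w+1}(x)$. For $\sigma\in\mathcal U_x$, let $\psi$ be the pattern formed by all its contours that meet $\Gamma\cup B$. Outside $B$, the cells of $\Gamma$ remain incorrect and the cells adjacent to $\Gamma$ remain correct. So the contours of $\psi$ contain $\Gamma\setminus B$, and their part $Y$ outside $\Gamma\cup B$ is such that $Y\cup B$ is connected. There are thus at most $a^{j+|B|}$ possible $\psi$ with $|Y|=j$, and each has at least $|\Gamma|-|B|+j$ cells.

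Defects can appear or disappear only in $B_2(x)$, which has diameter $4$. Hence $\nu(\psi)\ge\nu(\phi)-1$. If $\phi$ has no defect in $B_6(x)$, then $\nu(\psi)\ge\nu(\phi)$, and a defect of $\sigma$ in $B_2(x)$ raises this bound by one. Summing \eqref{B} over $\psi$ and using saturation gives the three claims. \done
\medskip

Under \eqref{B} we can build ordered states on the torus. Put $M=N^{-1}\sum_yE_y^m$ and $\rho^m=M\omega M/\omega(M^2)$. For large $L$, Lemma 4(i) and symmetry give $\omega(M-M^2)\le5\lambda z$ and $\omega(M)\ge(1-5\lambda z)/6$. Hence $\omega(M^2)\ge1/7$. Also $\omega(M[H,M])=\frac12\omega([M,[H,M]])=O(1/N)$ by locality. The translation-invariant state $\rho^m$ therefore obeys
\begin{equation}
\rho^m(1-E_y^m)\le35\lambda z,\qquad F(\rho^m)\le F_*+T\ln7+o_L .
\label{pure}
\end{equation}

For a set $W$ of cells, let $\rho[W,m]$ be the marginal $\rho_W$ tensored with $\pi_m$ on all other cells. Let $\partial W$ be the set of $x$ for which $B_1(x)$ meets both $W$ and its complement. Let $\tau$ be any number such that
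\begin{equation}
\Big|\rho^m[W,m](H)-\frac{|W|}N\rho^m(H)\Big|\le\tau|\partial W|\quad\text{for all }W,m .
\label{tau}
\end{equation}
Every translation-invariant $\rho$ satisfies
\begin{equation}
\Ent(\rho_W)\ge|W|\,\Ent(\rho)/N .
\label{ssa}
\end{equation}
To see this, order the cells. By strong subadditivity \cite{LR}, $\Ent(\rho_W)$ is at least the sum over $y\in W$ of the entropy of $y$ conditioned on all earlier cells. Averaging over the translates of $W$ gives \eqref{ssa}.

For a nonempty saturated $\phi$, let $V_m$ be the set of $m$-correct cells of $\hat\phi$, and define
\[
f=\bigotimes_{y\in A}(E_y^{\phi_y})^{1/2},\qquad \rho'=\frac{f\omega f}{P(\phi)},\qquad \Delta=\sum_x\frac{|\omega(f[h_x,f])|}{P(\phi)} .
\]
The next lemma bounds the energy that $\rho'$ can store in its contours.

\medskip\noindent\textbf{Lemma 5.} \textit{Assume \eqref{B}, and let $V_m\setminus A\subset X_m\subset V_m$. Then}
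\begin{equation}
G:=\rho'(H)-\sum_m\rho'[X_m,m](H)\ \le\ \Delta-T\ln P(\phi)+750\,|A|\,(\tau+T\ell+T+o_L).
\label{key}
\end{equation}
\textit{Proof.} Let $W_m=\{y:\dist(y,X_m)>2\}$. Take the product of $\rho'_{X_m}$, $\rho^m_{W_m}$, and $\pi_m$ on the remaining cells. No $h_x$ meets both $X_m$ and $W_m$, so the free energy of this state splits:
\[
F_*\le F(\rho'[X_m,m])+F(\rho^m[W_m,m]).
\]
By \eqref{pure}--\eqref{ssa}, the last term is at most $|W_m|F_*/N+T\ln7+o_L+\tau|\partial W_m|$. A cell outside $X_m$ and adjacent to it lies in $A$, so $|\partial W_m|\le125|A|$. Different $V_m$ are more than $2w\ge4$ apart, so the complements of the $W_m$ are disjoint. Summing over $m$ and using $F_*\le0$ gives
\[
\sum_mF(\rho'[X_m,m])\ge F_*-6T\ln7-o_L-750\,\tau|A| .
\]
The cells outside $\bigcup_mX_m$ lie in $A$. By subadditivity of entropy,
\[
F(\rho')\ge\sum_mF(\rho'[X_m,m])+G-T\ell|A| .
\]
Lemma 3 gives $F(\rho')\le F_*-T\ln P(\phi)+\Delta$, and \eqref{key} follows. \done
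\medskip

At fixed $L$ there are finitely many patterns, and their probabilities are continuous in $t$. To prove \eqref{B} at $t=1$, it therefore suffices to check two things:
\begin{enumerate}
\item For small $t$, \eqref{B} is strict for all nonempty patterns.
\item Under \eqref{B}, no nonempty saturated pattern can satisfy \eqref{key}.
\end{enumerate}
For the first check, note that $\omega\propto\exp(-H^0/tT-V/T)$, with $T$ the final temperature. Its limit points as $t\to0$ are supported on $\ker H^0$.

\textit{Strong anisotropy.}---
In regime (a), take $H^0$ and $V$ from Lemma 2. Let the $E_y^\sigma$ project on the basis states of a cell, with $m$ denoting the six ice states, and let $\pi_m=E^m$. Choose
\[
w=6,\qquad\lambda=10^{-3},\qquad z=\eta^{3/2}.
\]
Then $\kappa$, $K_0$ and $\ell$ depend only on $S$. The kernel of $H^0$ is spanned by the six uniform states. So $P(\phi)\to0$ as $t\to0$ for nonempty $\phi$, which is the first check.

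For the second, take $X_m=V_m\setminus A$. The state $\rho'$ is the basis state $\phi$ on $A$. If $B_1(x)\subset A$, then $h_x$ contributes its value in $\hat\phi$ to $G$. Otherwise $B_1(x)$ lies in a single $V_m$, and both its contribution and its value in $\hat\phi$ vanish. Hence $G=H^0(\hat\phi)$.

Each cell of $\Gamma$ is within a bounded distance of an object counted by $N_e$, $N_c$ or $N_w$ in $\hat\phi$. By \eqref{gap},
\begin{equation}
KG\ge\eps|\Gamma|+JN_c+DN_e,\qquad KG\ge J\nu(\phi).
\label{Ga}
\end{equation}

In \eqref{tau}, the on-site terms $H_D$ cancel exactly, as do the terms with $x\notin\partial W$. Let $h'_x$ be $h_x$ without its part of $H_D$, and let $\Pi$ project on the uniform state $m$ in $B_1(x)$. Then $\Pi h_x'\Pi=0$, $\|h_x'\Pi\|\le K\eps$ and $\|h'_x\|\le KJ$. By \eqref{pure}, $1-\Pi$ has mean at most $Kz$ in both states. So we may take
\[
\tau=K(Jz+\eps\sqrt z)\le K\eta^{1/2}\eps .
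\]

It remains to bound $\Delta$. Only the terms $v=v_x^k$ that meet $A$ contribute. Here $f$ is a projector. If $f_x$ is the projector on $\mathcal U_x$, then $f[v,f]=-fv(f_x-f)$. For any projectors $R,R'$, the Cauchy--Schwarz inequality gives $|\omega(RvR')|\le\|v\|\sqrt{\omega(R)\omega(R')}$. We combine this with Lemma 4(iii).

Suppose first that $\phi$ has no defect in $B_6(x)$. Use $v^1=Q_xv^1Q_x$ and $v^2=Q_xv^2+(1-Q_x)v^2Q_x$. The contribution of $x$ to $\Delta$ is at most
\[
K(Jz+\eps\sqrt z+\eta\eps)\le K\eta^{1/2}\eps .
\]
In particular, this controls the transverse terms of order $J^2/D$ that excluded $S=1$ in Ref.~\cite{CK}.

There are at most $K(N_e+N_c)$ other cells $x$, and each has $B_1(x)\subset A$. There $v^2$ and $v^3$ contribute at most $K\eps z^{-1/2}\le K\eta^{1/4}J$. Also $fv^1=0$ unless $\phi$ has an excited spin in $B_1(x)$. In that case $v^1$ contributes at most $KJz^{-1/2}=K\eta^{1/4}D$. By \eqref{Ga}, the total is $\Delta\le K\eta^{1/4}G$.

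Finally, $-\ln P(\phi)=\kappa|\Gamma|+\frac32\nu\ln(1/\eta)\le KG/\eps$. Thus \eqref{key} reads
\[
G\le K\big(\eta^{1/4}+T/\eps+o_L\big)\,G .
\]
Since $G>0$, this is false for small $\eta$, small $T/\eps$ and large $L$. Hence \eqref{B} holds in regime (a).

\textit{Large spin.}---
In regime (b), we use units $J(S+1)^2=1$, and $K$ depends only on $D/J$. Let $g_x$ be the classical energy of the down tetrahedron of $x$, plus one quarter of the energies of its four adjoining cells. Each energy is measured from its minimum, in units of $J$. For a polynomial $g$, let $\hat g$ be obtained by replacing $\bn_i$ with $\bS_i/(S+1)$. Then $\mathcal H=\mathrm{const}+\sum_x\hat g_x$.

For a classical configuration, let $\sigma_y$ be the $m$ for which $\bn^m$ is closest to the spins of cell $y$. Put $q_y^m=\sum_{i\in y}(1-\bn_i\cdot\bn_i^m)$. By Lemma 1, $g_x$ has exactly six zeros, all nondegenerate. Compactness then gives
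\begin{equation}
K^{-1}\sum_yq_y^{\sigma_y}\le g_x\le K\sum_yq_y^m\ \ \text{for every }m,\qquad
g_x\ge c_1>0\ \ \text{unless all }\sigma_y\text{ agree},
\label{coerc}
\end{equation}
where $y$ runs over the four cells involved in $g_x$.

Let $\Op(\chi)=\int\chi(\bn)|\bn\rangle\langle\bn|\,d\mu(\bn)$ be the coherent-state quantization. It is positive, with $\Op(1)=1$ and $\Op(\bn_i)=\bS_i/(S+1)$ \cite{Lieb}. For a fixed polynomial $g$ and any measurable $0\le\chi\le1$,
\begin{equation}
\|\hat g\Op(\chi)-\Op(g\chi)\|=O(S^{-1/2}).
\label{toep}
\end{equation}
Indeed, $\Op(\chi)=\mathcal W^\dagger\chi\mathcal W$ for the isometry $(\mathcal W\psi)(\bn)=\langle\bn|\psi\rangle$. The operator $\mathbf R=\bn_i\mathcal W-\mathcal W\bS_i/(S+1)$ satisfies $\mathbf R^\dagger\cdot\mathbf R=1/(S+1)$. Applying this to one factor of $g$ at a time gives \eqref{toep}.

We take $E_y^m=\Op(1_{\sigma_y=m})$. There are six outcomes, so $a$ does not depend on $S$. We take $\pi_m$ proportional to $\Op$ of the indicator of the ball of radius $\theta$ around $\bn^m$. Since that operator is at most $1$, $\ell$ is bounded by a constant $\ell_\theta$ independent of $S$. Below, $o(1)$ denotes numbers or operator norms that vanish as $S\to\infty$ and then $\theta\to0$, at fixed $w$ and $\lambda$. For example, $\pi_m(\hat q^m)=o(1)$ and $\hat g_x\ge-o(1)$.

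To define the path, choose $\delta=o(1)$ with $\hat g_x+\delta>0$. Let $\Pi_x$ project on the span of the six vectors $|\bn^m\rangle^{\otimes4}$ on the cells of $g_x$, and set
\[
H^0=\sum_x(1-\Pi_x)(\hat g_x+\delta)(1-\Pi_x),\qquad V=\sum_x\hat g_x-H^0 .
\]
These six vectors are asymptotically orthonormal and asymptotically annihilated by $\hat g_x$. Hence $h_x=\hat g_x+o(1)$ along the whole path.

The six $|\bn^m\rangle$ are linearly independent in each cell. Expanding in a cell basis that contains them shows that $\ker H^0$ is spanned by the six vectors $|\bn^m\rangle^{\otimes N}$. Any state on this kernel is at most twice the sum of their projectors. For each $m$, every cell of $\Gamma$ is within distance $w$ of an outcome other than $m$. Therefore
\[
\limsup_{t\to0}P(\phi)\le12\,\zeta^{|\Gamma|/(2w+1)^3},\qquad \zeta=\langle\bn^m|1-E^m|\bn^m\rangle=o(1).
\]
This gives the first check for large $S$.

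For the second check, \eqref{toep} and its adjoint give $[\hat g,E_y^m]=o(1)$. The same holds for $(E_y^m)^{1/2}$, by uniform polynomial approximation of the square root. Write $f=f_1f_2$, where $f_1$ contains the factors in $B_1(x)$. Lemma 4(iii) says that $\omega(f_2^2)\le K_0P(\phi)$. It follows that
\[
\Delta=o(1)\,|\Gamma| .
\]

Now let $B_1(x)\subset A$, and let $1_\phi$ indicate that the classical labels in $B_1(x)$ agree with $\phi$. For a polynomial $g$ in the spins of $B_1(x)$, we have $f_1\hat gf_1=\Op(g1_\phi)+o(1)$. Using the bound on $\omega(f_2^2)$ again,
\begin{equation}
g1_\phi\ge0\quad\Longrightarrow\quad\rho'(\hat g)\ge-o(1).
\label{transfer}
\end{equation}

Next we bound $\tau$. By \eqref{pure} and $F_*\le0$, we have $\rho^m(h_x)\le T\ell+o_L$. Quantizing the inequality $q_y^m\le Kg_y+8\cdot1_{\sigma_y\ne m}$ gives
\begin{equation}
\rho^m(\hat q_y^m)\le K(\lambda+T\ell)+o(1)+o_L .
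\label{q}
\end{equation}
Also $-o(1)\le h_x\le K\sum_y\hat q_y^m+o(1)$. So we may take $\tau=K(\lambda+T\ell)+o(1)+o_L$.

To bound $G$ from below we cut along a layer of low energy, as in De Giorgi's slicing method. Let $A_j=\{x:\dist(x,\Gamma)\le j\}$. The sums $e_j=\sum_{x\in A_j}\rho'(\hat g_x+\delta)$ increase with $j$. Within distance $w$ of any cell of $\Gamma$ there are cells $x$ and $x-u_k$ with different labels. Such an $x$ lies in $\Gamma$. So \eqref{coerc} and \eqref{transfer} give
\begin{equation}
e_0\ge\frac{c_1|\Gamma|}{2(2w+1)^3},\qquad e_w\le K(2w+1)^3|\Gamma| .
\label{ej}
\end{equation}

For $j\le w-2$, take $X_m=V_m\setminus A_{j+1}$, and consider $b_x=\sum_m\rho'[X_m,m](h_x)$. If $x\in A_j$, then $b_x=0$. If $x\notin A_{j+2}$, then $b_x=\rho'(h_x)$. In the remaining layer, $x$ lies in one $V_m$, only this $m$ contributes, and $\phi\equiv m$ on $B_1(x)\subset A$. Since $\hat q_y^m\ge0$, \eqref{coerc} and \eqref{transfer} give
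\[
b_x\le K\sum_y\rho'(\hat q_y^m)+o(1)\le K_1\,\rho'(\hat g_x+\delta)+o(1),
\]
where $K_1$ depends only on $D/J$. Hence
\[
G\ge e_j-K_1(e_{j+2}-e_j)-o(1)|\Gamma| .
\]

By \eqref{ej}, $e_w/e_0\le K(2w+1)^6$. Fix an even $w$, depending only on $D/J$, for which $(1+1/(2K_1))^{w/2}$ exceeds this bound. Then some even $j\le w-2$ has $e_{j+2}-e_j\le e_j/(2K_1)$. For this $j$ we get $G\ge e_0/2-o(1)|\Gamma|$. Dividing \eqref{key} by $|\Gamma|$ now gives
\[
\frac{c_1}{4(2w+1)^3}\le K(2w+3)^3\big[\lambda+T(\kappa+\ell_\theta+1)+o(1)+o_L\big].
\]
Choose, in this order, $\lambda$ small, $\theta$ small, $S$ large, $T$ below a constant independent of $S$, and $L$ large. The inequality then fails. Hence \eqref{B} holds in regime (b).

\textit{Ordered states.}---
We now prove the Theorem. In regime (a), \eqref{pure} shows that each spin in $U^\dagger\rho^mU$ has mean within $K\eta^{3/4}$ of its value in the uniform ice state $m$. That value is $S\bn_i^m+O(\eta)$. In regime (b), the right side of \eqref{q} can be made as small as we wish. So \eqref{order} holds on all large tori in both cases.

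Take a limit point of these states as $L\to\infty$. By \eqref{ssa}, the entropy density cannot drop in the limit. By \eqref{pure}, the limit is thus an equilibrium state. The twofold rotation about the axis $m$ through the center of a cell preserves both $\mathcal H$ and $\bn^m$. Averaging over it keeps \eqref{order} and makes the magnetization parallel to $m$. Since $\bn_a^m\cdot m\ge1/\sqrt3>\alpha$, the magnetization is nonzero and the six states are distinct.

For the last claim, let $i$ and $j$ lie in cells $y$ and $y'$. In regime (a), Lemma 4(i) puts the two spins in the same state $\pm S$ with probability $1-O(z)$, and undoing $U$ changes their correlation by $O(\eta)$. In regime (b), quantize
\[
1-\bn_i\cdot\bn_j\le K(g_y+g_{y'})+2\cdot1_{\sigma_y\ne\sigma_{y'}},
\]
and use Lemma 4(i) together with $\omega(h_x)\le T\ell$. \done

Both temperature ranges have the right order. In regime (a), Lemma 2 gives $v_x^2\ge-(bJ+K\eps)Q_x-K\eps^2/(bJ)$ for any $b>0$. For small $b$, $H^0$ absorbs the $Q_x$ terms and $v^1$, so $H^0+V\ge-K\eta\eps N$. A state obeying \eqref{order} has an entropy per spin that vanishes as $\alpha\to0$. In comparison, the uniform mixture of ice states has energy at most $(1+K\eta)\eps$ per spin. Its entropy per spin is at least $\frac12\ln\frac32$, because a 4-regular graph on $n$ vertices has at least $(3/2)^n$ two-in--two-out orientations \cite{Schrijver}. As $\frac52\ln\frac32>1$, no equilibrium state obeys \eqref{order} at $T\ge5\eps$ when $\alpha$ and $\eta$ are small. This is consistent with the simulated transition of Ref.~\cite{CK}, which lies at $36.2J_2\approx3.0\,\eps$.

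In regime (b), Pinsker's inequality shows that a state obeying \eqref{order} loses entropy at least $(1-\alpha)^2/2$ per spin relative to infinite temperature. It gains energy at most $O((J+D)S^2)$ per spin. It therefore cannot be in equilibrium above a constant times $(J+D)S^2$.

\textit{Conclusion.}---
The sixfold $q=0$ order found by Chou and Kao in a second-order Ising model is a property of the full quantum Hamiltonian. It survives the transverse terms at $S=1$, and at large $S$ it extends to any given anisotropy, with the canted structure \eqref{splay}. In both regimes the order holds from arbitrarily low temperatures up to a fixed fraction of the natural energy scale. We have not computed the constants, shown that the six states generate all equilibrium states, or determined the order of the transition. The case of small $S$ at weak or moderate anisotropy also remains open.

\end{document}
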